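\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Risk}{\mathrm{Risk}}

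\title[Detection Thresholds for Spin Glasses]{Dimension-Free Signal Detection under Spin Glass Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the detection of an unknown external field from one draw of the Sherrington--Kirkpatrick model, the field being chosen independently of the couplings. For independent spins, not knowing where the signal lies has a cost, which is logarithmic for structured signals and polynomial in the number of spins for unstructured ones. We prove that this cost vanishes throughout the spin glass phase $\beta>1$. A class of fields, of any size or geometry, is detectable if and only if $\sum_i\tanh^2\mu_i$ diverges uniformly over the class. This is also the condition for testing a single known field. The optimal test has a rank version which needs neither $\beta$ nor the couplings, but only a bounded number of samples from the null. For $\beta\le1$, in contrast, the problem with weak fields is asymptotically equivalent to the one with independent spins. The results hold for every symmetric sub-Gaussian law of the couplings.
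\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe one vector $\bX\in\{\pm1\}^n$ from the Ising model
\begin{equation}\label{eq:model}
\P_{\beta,\bQ,\bmu}(\bX=\bx)=\frac{1}{Z(\beta,\bQ,\bmu)}\exp\Big(\frac\beta2\bx^\top\bQ\bx+\bmu^\top\bx\Big).
\end{equation}
Here $\beta\ge0$ is the inverse temperature, $\bQ$ is a symmetric coupling matrix with zero diagonal, and $\bmu\in\R^n$ is an unknown external field. Given a nonempty class $\Xi\subset\R^n$, we wish to test
\begin{equation}\label{eq:hyp}
H_0:\bmu=\bzero\qquad\text{against}\qquad H_1:\bmu\in\Xi.
\end{equation}
The standard example is built from a family $\C_s$ of subsets of $[n]$ of size $s$:
\[
\Xi(\C_s,A):=\big\{\bmu\in\R_+^n:\ \mathrm{supp}(\bmu)\in\C_s,\ \ \mu_i\ge A\text{ for all }i\in\mathrm{supp}(\bmu)\big\}.
\]
This paper concerns couplings of both signs. We take $\bQ_{ij}=g_{ij}/\sqrt n$ for $i<j$, where the $g_{ij}$ are independent copies of a random variable $g$ such that, for some $\kappa<\infty$,
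\begin{equation}\label{eq:g}
g\overset{d}{=}-g,\qquad \E g^2=1,\qquad \E e^{\lambda g}\le e^{\kappa\lambda^2/2}\quad\text{for all }\lambda\in\R.
\end{equation}
Gaussian $g$ gives the Sherrington--Kirkpatrick (SK) model. Taking $g\in\{0,\pm p^{-1/2}\}$ gives a dense Erd\H{o}s--R\'enyi graph with random edge signs. The spin glass phase is $\beta>1$.

For independent spins ($\beta=0$) the difficulty of \eqref{eq:hyp} is governed by the search for the support \cite{ABDL,ACD,DJ}. A known support can be detected once $\sqrt s\tanh A\to\infty$. If the support is one of $N$ disjoint sets, the threshold for $\sqrt s\tanh A$ rises to $\sqrt{2\log N}$. If it is arbitrary, nothing can be detected while $s\tanh A\ll\sqrt n$. A series of papers has asked how Ising dependence changes these thresholds \cite{MMY,MR,DMMY,BMR}. Bhattacharya, Mukherjee and Ray \cite{BMR}, whose work is our starting point, found the sharp constant in front of $\sqrt{\log N}$ for mean-field and lattice ferromagnets. In their mean-field models it equals $\sqrt2$ up to the critical point and increases beyond it. A critical ferromagnet can also improve the rate when the support is large \cite{MMY,DMMY}. In all of these works, a signal with small support still pays for the search. For spin glasses, $\beta$ and a constant field can be estimated consistently \cite{Cha,CSW}, but we know of no earlier detection threshold for an unknown field in the spin glass phase. We show that in this phase dependence removes the cost of the search altogether.

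A test $T$ is a possibly randomized $\{0,1\}$-valued function of $(\bX,\bQ)$, and $T=1$ means rejection of $H_0$. As in regression with a random design, we average its errors over $\bQ$:
\begin{equation}\label{eq:risk}
\Risk(T,\Xi,\beta):=\E_{\bQ}\,\P_{\beta,\bQ,\bzero}(T=1)+\sup_{\bmu\in\Xi}\E_{\bQ}\,\P_{\beta,\bQ,\bmu}(T=0).
\end{equation}
Thus the field is arbitrary, but it is chosen without looking at the couplings. A sequence of tests is asymptotically powerful if its risk tends to $0$, and asymptotically powerless if its risk has limit inferior at least $1$. We measure the size of a field by
\[
\rho(\bmu):=\Big(\sum_{i=1}^n\tanh^2\mu_i\Big)^{1/2}.
\]
Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item For every $\beta>1$ and every sequence of classes $\Xi_n$, asymptotically powerful tests exist if and only if $\inf_{\bmu\in\Xi_n}\rho(\bmu)\to\infty$ (Theorem \ref{thm:main}). Neither $n$ nor the complexity of the class enters the threshold.
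\item The same holds when $\beta$ and $\bQ$ are unknown and a bounded number of null samples is available. The test has the prescribed level in finite samples and runs in linear time (Theorem \ref{thm:adaptive}).
\item For $\beta\le1$, and fields up to a polynomial size, the minimax risk is asymptotically that of independent spins (Theorem \ref{thm:high}). So the cost of the search disappears exactly when $\beta$ crosses $1$.
\item If the field may be chosen after seeing $\bQ$, the lower bounds for independent spins apply at every temperature (Proposition \ref{prop:worst}). So the order of $\sup$ and $\E_\bQ$ in \eqref{eq:risk} is essential for (i).
\end{enumerate}

Section \ref{sec:results} states these results, Section \ref{sec:disc} lists open questions, and Section \ref{sec:proofs} contains the proofs.

\subsection{Notation}
We abbreviate $\P_{\beta,\bQ,\bmu}$ to $G_{\bmu}$, and put $H(\bx)=\frac12\bx^\top\bQ\bx$ for $\bx\in\R^n$ and $Z=Z(\beta,\bQ,\bzero)$. The overlap is $R(\bx,\by)=\bx^\top\by/n$. The letters $\bY,\bY',\bY^1,\bY^2,\dots$ denote \emph{replicas}, that is, samples from $G_\bzero$ which are independent of each other and of $\bX$ given $\bQ$. Averaging over replicas with $\bQ$ fixed is written $\langle\cdot\rangle$. The symbols $\P$ and $\E$ include all randomness, and a subscript $\bmu$ indicates that $\bX\sim G_{\bmu}$. For a pair $e=\{i,j\}$ we write $x_e=x_ix_j$. Constants $c,C$, and those implied by $O(\cdot)$, depend only on $\beta$, the law of $g$, and the number of replicas in use.

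\section{Spin Glass Interactions}\label{sec:results}

\subsection{Low Temperature}\label{sec:low}
Our test does not search for the signal. It asks whether $\bX$ is closer to some null samples than to others. Define
\[
\V(\bx):=\big\langle R(\bx,\bY)^4\big\rangle-\big\langle R(\bx,\bY)^2\big\rangle^2=\tfrac12\Big\langle\big(R(\bx,\bY)^2-R(\bx,\bY')^2\big)^2\Big\rangle,
\]
which is computable from $(\beta,\bQ)$, and let $T_\delta:=\ind\{\V(\bX)\le\delta\}$.

\begin{theorem}\label{thm:main}
Consider testing \eqref{eq:hyp} in the model \eqref{eq:model} with couplings satisfying \eqref{eq:g}.
\begin{enumerate}[label=\textbf{\roman*}.]
\item Let $\beta>1$ and $\ve>0$. There are $\delta>0$ and $L<\infty$, depending only on $\ve$, $\beta$ and the law of $g$, such that for all $n>L^2$,
\[
\Risk\big(T_\delta,\{\bmu\in\R^n:\rho(\bmu)\ge L\},\beta\big)\le\ve.
\]
\item For every $\beta\ge0$, every test $T$ and every $\bmu$, with $\rho=\rho(\bmu)$,
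\[
\Risk(T,\{\bmu\},\beta)\ge\max\Big\{\tfrac12\big(1+e^{\rho^2}\big)^{-2},\ 1-\big(e^{\rho^2}-1\big)^{1/2}\Big\}.
\]
\end{enumerate}
Hence, for $\beta>1$, asymptotically powerful tests against $\Xi_n$ exist if and only if $\inf_{\bmu\in\Xi_n}\rho(\bmu)\to\infty$. For $\Xi(\C_s,A)$ the condition is $\sqrt s\tanh A\to\infty$, whatever the family $\C_s$.
\end{theorem}

We make three remarks. First, part ii applies to a statistician who is told the field, so that information is worth at most a constant factor in the threshold. Second, the theorem covers both a field of size $1$ on $\log\log n$ unknown sites and a field of size $n^{-1/2}\log\log n$ on all sites with unknown signs. Third, the signal is detected without being located. Indeed, let $\bmu=A\ind_S$. By Lemma \ref{lem:M} below and the bound $\langle e^{\bmu^\top\bY}\rangle\ge1$, the expected Kullback--Leibler divergence of $G_{\bmu}$ from $G_\bzero$ is at most $2sA^2$. Fano's inequality then shows that $S\in\C_s$ cannot be recovered when $1\ll sA^2\ll\log|\C_s|$.

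The upper bound rests on two statements about $\V$.

\begin{prop}\label{prop:alt}
For every $\beta>0$, $\ \omega(L):=\sup_n\ \sup_{\rho(\bmu)\ge L}\E_{\bmu}\V(\bX)\to0$ as $L\to\infty$.
\end{prop}

\begin{prop}\label{prop:null}
For every $\beta>1$, $\ \lim_{\delta\downarrow0}\limsup_{n\to\infty}\P_\bzero(\V(\bX)\le\delta)=0$.
\end{prop}

Informally, a null sample lies in one of the dominant clusters of $G_\bzero$, so its distances to other null samples vary. A field of diverging size moves the sample to a point that is, up to sign, equally far from all of these clusters.

Proposition \ref{prop:alt} is the main new ingredient. It is a form of chaos in the external field, a phenomenon studied in physics in \cite{Kon,BC}, at the smallest possible scale and for arbitrary fields. The closest rigorous result we know is the weak chaos theorem of Chen and Panchenko \cite{CP}, for a macroscopic change of the disorder, and Lemma \ref{lem:resample}(a) below adapts their computation. A deterministic field on a few sites offers no fresh Gaussian variable to integrate by parts. Instead we integrate by parts in the couplings, in the direction $\ba\bY^\top$, where $\ba$ is a unit vector aligned with the field. The null system hardly feels this direction, while the alternative feels it with strength $\rho(\bmu)$.

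Proposition \ref{prop:null} expresses replica symmetry breaking. For Gaussian couplings it can also be deduced from the recent work of Aronow and Lopatto \cite{AL}, who prove the full Ghirlanda--Guerra identities and identify the limiting overlaps, and we claim no novelty for it in that case. We give a short direct proof which covers all laws in \eqref{eq:g}.

Computing $\V$ requires $\beta$, $\bQ$ and an average under $G_\bzero$. All three can be replaced by a few control observations. Suppose that we see $\bY^0:=\bX$ and replicas $\bY^1,\dots,\bY^K$, but not $\beta$ or $\bQ$. For $0\le j\le K$ let $\widehat\V_j$ be the unbiased sample variance of the $K$ numbers $R(\bY^j,\bY^l)^2$, $l\ne j$. As in Monte Carlo testing \cite{BeC}, put
\[
\widehat p:=\frac{\#\{0\le j\le K:\ \widehat\V_j\le\widehat\V_0\}}{K+1}.
\]
This takes $O(K^2n)$ operations.

\begin{theorem}\label{thm:adaptive}
Let $\alpha\in(0,1)$. For all $n,\beta,\bQ$ and $K\ge2$, the test that rejects when $\widehat p\le\alpha$ has level at most $\alpha$. If $\beta>1$ and $\ve>0$, there are $K_0$ and $L$, depending only on $\alpha,\ve,\beta$ and the law of $g$, such that
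\[
\P_{\bmu}(\widehat p\le\alpha)\ge1-\ve\qquad\text{for all $n$, all $K\ge K_0$ and all $\bmu\in\R^n$ with }\rho(\bmu)\ge L.
\]
\end{theorem}

\subsection{High and Critical Temperature}\label{sec:high}
Outside the spin glass phase the couplings do not help in detecting weak fields.

\begin{theorem}\label{thm:high}
Suppose that $\beta<1$ and $r_n\ll\sqrt n$, or that $\beta=1$ and $r_n\le n^{1/9}$. For any classes $\Xi_n\subset\{\bmu:\rho(\bmu)^2\le r_n\}$,
\[
\inf_T\Risk(T,\Xi_n,\beta)-\inf_T\Risk(T,\Xi_n,0)\to0.
\]
\end{theorem}

In this range every sharp constant for independent spins carries over, including the constant $\sqrt2$ in the case $\beta=0$ of \cite[Theorem 1]{BMR}. For a constant field $h$, the scale $\rho^2\asymp\sqrt n$ is $h\asymp n^{-1/4}$, which also appears in the fluctuation results of Dey and Wu \cite{DW}. We have not optimized the exponent $1/9$. Together with Theorem \ref{thm:main}, we obtain an abrupt transition.

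\begin{corollary}\label{cor:jump}
Let $\C_s$ consist of all subsets of size $s$, where $1\ll s\le n^{1/9}$, and fix $A>0$. If $\beta\le1$, all tests against $\Xi(\C_s,A)$ are asymptotically powerless. If $\beta>1$, asymptotically powerful tests exist.
\end{corollary}

\subsection{Fields that Depend on the Couplings}\label{sec:worst}
By Theorem \ref{thm:main} and Markov's inequality, when $\beta>1$ and $\sqrt s\tanh A\to\infty$, for most $\bQ$ the test detects $A\ind_S$ for all but a vanishing fraction of $S\in\C_s$. The exceptional supports cannot be removed. This differs from the random graph results of \cite{BMR}, where the supremum over $\bmu$ is taken after the graph is drawn. Write
\begin{equation}\label{eq:L}
L_{\bmu}(\bx):=\prod_{i=1}^n(1+x_i\tanh\mu_i),\qquad L_\pi:=\int L_{\bmu}\,\pi(d\bmu)
\end{equation}
for the likelihood ratios of independent spins, and let $\bU$ be uniform on $\{\pm1\}^n$.

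\begin{prop}\label{prop:worst}
For every $\beta\ge0$ and every finitely supported prior $\pi$ on $\Xi$,
\[
\E_\bQ\inf_T\Big\{G_\bzero(T=1)+\sup_{\bmu\in\Xi}G_{\bmu}(T=0)\Big\}\ge1-\E|L_\pi(\bU)-1|.
\]
\end{prop}

So a prior that makes all tests powerless for independent spins does the same at every temperature, once the field may depend on $\bQ$.

\section{Discussions}\label{sec:disc}
We have characterized the detectable classes of fields in the whole spin glass phase. Several questions remain. Our constants $L$ and $K_0$ come from a compactness argument, and their growth as $\beta\downarrow1$ is unknown. We have not determined the rate at $\beta=1$, nor the sharp constant for fields that depend on $\bQ$. Without control observations, we know no efficient way to compute $\V$, and Theorem \ref{thm:main} assumes that $\beta$ is known. Finally, it would be interesting to treat spin glasses on sparse graphs, and alternatives that change the couplings.

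\section{Proofs of Main Results}\label{sec:proofs}

Two facts are used throughout. The first is \emph{gauge symmetry}. If $\mathbf D$ is a diagonal matrix of signs, the map $(\bQ,\bx)\mapsto(\mathbf D\bQ\mathbf D,\mathbf D\bx)$ preserves the law of $\bQ$, the Hamiltonian and all overlaps, and it turns the field $\bmu$ into $\mathbf D\bmu$. In particular it preserves the joint law of $\bQ$ and the replicas, as do permutations of the sites. So each replica is uniform on $\{\pm1\}^n$ after averaging over $\bQ$. The second fact is that $\E\|\bQ\|^2\le C$ and $\P(\|\bQ\|>C_0)\to0$ for a constant $C_0$, where $\|\cdot\|$ is the operator norm \cite[Section 4.4]{Ver}. Two further standard tools, Lemmas \ref{lem:ibp} and \ref{lem:conc}, are in Section \ref{sec:general}.

\subsection{Proofs of Results in Section \ref{sec:low}}

\subsubsection{Proof of Theorem \ref{thm:main}}
For part i, use Proposition \ref{prop:null} to choose $\delta$ and $n_0$ with $\P_\bzero(\V(\bX)\le\delta)\le\ve/2$ for $n\ge n_0$. Use Proposition \ref{prop:alt} to choose $L\ge\sqrt{n_0}$ with $\omega(L)\le\ve\delta/2$. Markov's inequality bounds the Type II error by $\ve/2$.

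For part ii, write $L_{\bmu}=L_{\bmu}(\bY)$. We have $dG_{\bmu}/dG_\bzero=L_{\bmu}/\langle L_{\bmu}\rangle$. Since $\bY$ is uniform, $\E L_{\bmu}=1$ and $\E L_{\bmu}^2\le e^{\rho^2}$. Put $u=\langle\min(1,L_{\bmu})\rangle\le1$ and $v=\max(1,\langle L_{\bmu}\rangle)$, so that $\E v\le2$. The risk of any test is at least
\[
\E\big\langle\min\big(1,L_{\bmu}/\langle L_{\bmu}\rangle\big)\big\rangle\ge\E\,\frac uv\ge\frac{(\E u)^2}{\E(uv)}\ge\frac{(\E u)^2}2.
\]
By Cauchy--Schwarz, $1=(\E L_{\bmu})^2\le\E u\cdot\E[L_{\bmu}\max(1,L_{\bmu})]\le(1+e^{\rho^2})\,\E u$. This gives the first bound. For any positive function $f$,
\begin{equation}\label{eq:tv}
\tfrac12\big\langle|f/\langle f\rangle-1|\big\rangle\le\tfrac12|1-\langle f\rangle|+\tfrac12\langle|f-1|\rangle\le\langle|f-1|\rangle.
\end{equation}
So the risk is also at least $1-\E|L_{\bmu}-1|\ge1-(e^{\rho^2}-1)^{1/2}$.

The final assertion follows from part i by letting $\ve\to0$ slowly, and from part ii. \qed

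\subsubsection{Proof of Theorem \ref{thm:adaptive}}
Under $H_0$ and given $\bQ$, the variables $\widehat\V_0,\dots,\widehat\V_K$ are exchangeable, which gives the level.

Under the alternative, $\E_{\bmu}\widehat\V_0=\E_{\bmu}\V(\bX)\le\omega(L)$. Let $K\ge4$. For $j\ge1$, let $\widehat\V_j'$ be the sample variance of the numbers $R(\bY^j,\bY^l)^2$ with $l\notin\{0,j\}$. Writing both variances as sums over pairs gives $\widehat\V_j\ge\frac{K-2}K\widehat\V_j'\ge\frac12\widehat\V_j'$. Given $(\bQ,\bY^j)$, the variable $\widehat\V_j'$ has mean $\V(\bY^j)$ and variance $O(1/K)$, with an absolute constant. Hence
\[
\P_{\bmu}(\widehat\V_j\le\delta/4)\le\P_\bzero(\V(\bX)\le\delta)+\frac C{K\delta^2}.
\]
If $\widehat\V_0\le\delta/4$, then $(K+1)\widehat p\le1+\#\{j\ge1:\widehat\V_j\le\delta/4\}$. By Markov's inequality,
\[
\P_{\bmu}(\widehat p>\alpha)\le\frac{4\omega(L)}\delta+\frac1\alpha\Big(\frac1{K+1}+\P_\bzero(\V(\bX)\le\delta)+\frac C{K\delta^2}\Big).
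\]
Choose $\delta$ by Proposition \ref{prop:null}, then $K_0$, then $L$. Since $\rho(\bmu)\ge L$ forces $n\ge L^2$, a large $L$ also makes $n$ large. \qed

\subsubsection{Proof of Proposition \ref{prop:alt}}
By gauge symmetry we may assume that all $\mu_i\ge0$. Write $\rho=\rho(\bmu)>0$ and
\[
b_i=\tanh\mu_i,\qquad a_i=b_i/\rho,\qquad M(\bx)=\ba^\top\bx/\rho,\qquad N(\bx,\by)=M(\bx)R(\bx,\by).
\]
Thus $\ba$ is a unit vector. Let $\bX$ and $\widehat\bX$ be samples from $G_{\bmu}$.

For $1\le t\le\sqrt n$ we resample a few couplings. Let $\mathcal E$ contain each pair $e$ independently with probability $t^2/n$. Form $\widetilde\bQ$ from $\bQ$ by replacing $g_e$ with an independent copy $\tilde g_e$ for each $e\in\mathcal E$, and let $\widetilde\bX\sim\P_{\beta,\widetilde\bQ,\bmu}$. All samples are independent given the couplings and $\mathcal E$. Note that $\widetilde\bX$ has the same law as $\bX$. The next three lemmas are proved in Section \ref{sec:lem_alt}.

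\begin{lemma}\label{lem:M}
We have $\E X_i\le2b_i$ for all $i$. Moreover, for $\theta\in(0,1/4)$,
\[
\P(|M(\bX)|>3)\le\frac1{\rho^2},\qquad \P(M(\bX)<\theta)\le\frac C{\log(1/(4\theta))}+\frac1{\theta^2\rho^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:N}
For $\ve>0$, $\ \P\big(|N(\bX,\bY)-N(\widehat\bX,\bY)|>\ve\big)\le C/(\ve^2\rho)+2/\rho^2$.
\end{lemma}

\begin{lemma}\label{lem:resample}
\begin{enumerate}[label=(\alph*)]
\item $\E\big(R(\widetilde\bX,\bY)^2-R(\widetilde\bX,\bY')^2\big)^2\le C/t$.
\item For every set $\mathcal A$ of triples of configurations,
\[
\P\big((\bX,\bY,\widetilde\bX)\in\mathcal A\big)\le\P(\|\bQ\|>C_0)+e^{Ct^2}\,\P\big((\bX,\bY,\widehat\bX)\in\mathcal A\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

It is enough to show that $\E_{\bmu}\V(\bX)\to0$ along any sequence $(n,\bmu)$ with $\rho\to\infty$. Along such a sequence $n\to\infty$. Fix $t$ and $\theta$. By Lemmas \ref{lem:N} and \ref{lem:resample}(b), $N(\bX,\bY)-N(\widetilde\bX,\bY)\to0$ in probability, and the same holds with $\bY'$. By Lemma \ref{lem:M}, $|M(\bX)|$ and $|M(\widetilde\bX)|$ are at most $3$ with probability tending to one. Squaring and subtracting gives
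\[
M(\bX)^2\big(R(\bX,\bY)^2-R(\bX,\bY')^2\big)=M(\widetilde\bX)^2\big(R(\widetilde\bX,\bY)^2-R(\widetilde\bX,\bY')^2\big)+o_\P(1).
\]
The bracket on the left is at most $1$ in absolute value. We divide by $M(\bX)^2$ on the event $\{M(\bX)\ge\theta\}$ and apply Lemmas \ref{lem:M} and \ref{lem:resample}(a), obtaining
\[
\limsup\E_{\bmu}\V(\bX)\le\frac C{\log(1/(4\theta))}+\frac C{\theta^4t}.
\]
Let $t\to\infty$ and then $\theta\to0$. \qed

\subsubsection{Proof of Proposition \ref{prop:null}}
We first recall the Parisi formula. Let $0=s_0<\dots<s_r=1$ and $0<m_1<\dots<m_r<1$, and let $m(s)=m_j$ on $[s_{j-1},s_j)$. For a Lipschitz function $F_r$ of independent Gaussian vectors $\xi_1,\dots,\xi_r$, define
\begin{equation}\label{eq:rec}
F_{j-1}=\frac1{m_j}\log\E_{\xi_j}e^{m_jF_j},\qquad j=r,\dots,1.
\end{equation}
Let $\Phi(m)$ be the value of $F_0$ when $F_r=\log2\cosh(\sum_j\xi_j)$ and $\xi_j\sim N(0,\beta^2(s_j-s_{j-1}))$. The Parisi functional is
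\[
\mathcal P(m)=\Phi(m)-\frac{\beta^2}2\int_0^1s\,m(s)\,ds.
\]
We use the following known results.
\begin{enumerate}[label=(P\arabic*)]
\item $\mathcal P$ extends continuously in $L^1$ to all distribution functions on $[0,1]$, and $n^{-1}\E\log Z\to p(\beta):=\min\mathcal P$ \cite{Gue,Tal}. This is for Gaussian $g$, and it extends to \eqref{eq:g} by Lemma \ref{lem:conc}. Let $\zeta$ be the probability measure of a minimizer.
\item The function $p$ is differentiable, and $p'(\beta)=\frac\beta2(1-\bar q^{\,2})$, where $\bar q:=(\int u^2\,\zeta(du))^{1/2}$ \cite{Pdiff}.
\item For $\beta>1$, $\zeta$ is not a point mass \cite{Ton}, \cite[Theorem 1]{AC}.
\end{enumerate}
Define the continuous nonincreasing function
\[
D(q):=\int(u-q)_+^2\,\zeta(du).
\]
By (P3), $\bar q$ lies strictly between $0$ and the top of the support of $\zeta$. Hence
\begin{equation}\label{eq:rsb}
\bar q>0\qquad\text{and}\qquad D(\bar q)>0.
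\end{equation}
This is the only place where $\beta>1$ is used.

Suppose that the proposition fails. Then $\P(\V(\bY^1)\le1/j)\ge c>0$ along some sequence $n_j\to\infty$. Pass to a subsequence on which the array $(R(\bY^l,\bY^{l'}))_{l\ne l'}$ converges in law to an array $(R_{ll'})$. By the Dovbysh--Sudakov theorem \cite[Theorem 1.7]{Pbook}, we may write $R_{ll'}=y^l\cdot y^{l'}$ for $l\ne l'$. Here the $y^l$ are independent samples from a random probability measure $\mathcal G$ on the unit ball of a separable Hilbert space. The variable $\V(\bY^1)$ is approximated in $L^2$, uniformly in $n$, by a sample variance of finitely many squared overlaps. So it converges in law to the variance of $(y^1\cdot y)^2$ under $y\sim\mathcal G$. Therefore the event
\[
\mathcal D:=\big\{(y^1\cdot y)^2\text{ is constant for $\mathcal G$-almost every }y\big\}
\]
has positive probability. The next lemma is proved in Section \ref{sec:lem_null}.

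\begin{lemma}\label{lem:zero}
For any limiting array, the following events have probability zero.
\begin{enumerate}[label=(\alph*)]
\item $\{R_{1l}^2\in I\text{ for all }l\ge2\}$, where $I$ is a closed interval not containing $\bar q^{\,2}$.
\item $\{|R_{12}-\bar q|\le\ve,\text{ and }|R_{1l}-R_{2l}|\le\ve\text{ for all }l\ge3\}$, where $0<\ve<\bar q$ and $\ve^2<D(\bar q+\ve)$.
\end{enumerate}
\end{lemma}

Apply (a) to all such intervals with rational endpoints. It follows that on $\mathcal D$ the constant equals $\bar q^{\,2}$ almost surely. By continuity, $(y^1\cdot y)^2=\bar q^{\,2}$ for every $y$ in the support of $\mathcal G$. Since $y^1$ belongs to this support, $\|y^1\|^2=\bar q$ on $\mathcal D$.

By \eqref{eq:rsb}, we can choose $\ve$ as in (b). Every ball centred at $y^1$ has positive $\mathcal G$-measure. So with positive probability $\|y^1\|^2=\bar q$ and $\|y^2-y^1\|\le\ve$. These two conditions imply the event in (b), a contradiction. \qed

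\subsection{Technical Lemmas for Proposition \ref{prop:alt}}\label{sec:lem_alt}

\begin{proof}[Proof of Lemma \ref{lem:M}]
We view the couplings in the gauge of the sample. Let $\bQ^*_{ij}=X_i\bQ_{ij}X_j$, and let $H^*$ be the corresponding Hamiltonian. By gauge symmetry, the conditional probability of $\bX=\bx$ given $\bQ^*$ is proportional to $1/\mathcal Z(\bx)$, where
\[
\mathcal Z(\bx)=\sum_{\by\in\{\pm1\}^n}\exp\Big(\beta H^*(\by)+\sum_j\mu_jx_j(y_j-1)\Big).
\]
Splitting the sum according to $y_i$ gives $\mathcal Z(\bx)=A_i+B_ie^{-2\mu_ix_i}$, where $A_i,B_i>0$ do not depend on $x_i$. Hence
\[
d_i:=\E\big[X_i\mid\bQ^*,(X_j)_{j\ne i}\big]=\frac{\sinh2\mu_i}{A_i/B_i+\cosh2\mu_i}.
\]
In terms of the original couplings, $A_i/B_i=e^{2X_i\eta_i}$, where
\[
e^{2\eta_i}=\frac{\langle e^{h_i}\rangle_{(i)}}{\langle e^{-h_i}\rangle_{(i)}},\qquad h_i(\bz)=\beta\sum_{j\ne i}\bQ_{ij}z_j,
\]
and $\langle\cdot\rangle_{(i)}$ is the Gibbs average with fields $(\mu_j)_{j\ne i}$ and site $i$ removed. This average does not involve the $i$th row of $\bQ$. Jensen's inequality gives $e^{\pm\eta_i}\le\langle e^{\pm h_i}\rangle_{(i)}$. So $\E e^{|\eta_i|}\le2e^{\kappa\beta^2/2}$ by \eqref{eq:g}, and $\E|\eta_i|\le C$. Since $b_i\le\tanh2\mu_i\le2b_i$,
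\[
\tfrac12b_ie^{-2|\eta_i|}\le d_i\le2b_i.
\]
In particular $\E X_i\le2b_i$.

Let $\mathcal F_i=\sigma(\bQ^*,X_1,\dots,X_i)$ and $\bar d_i=\E[X_i\mid\mathcal F_{i-1}]=\E[d_i\mid\mathcal F_{i-1}]$. Then
\[
M(\bX)=\frac1\rho\sum_ia_i(X_i-\bar d_i)+\frac1\rho\sum_ia_i\bar d_i.
\]
The first term is a sum of martingale differences, with second moment at most $\rho^{-2}$. By two applications of Jensen's inequality, the second term lies in $[\frac12e^{-2\bar\eta},2]$, where $\bar\eta=\sum_ia_i^2\,\E[\,|\eta_i|\mid\mathcal F_{i-1}]$ has mean at most $C$. The two probability bounds follow from the inequalities of Chebyshev and Markov.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Write $N=N(\bX,\bY)$ and $\widehat N=N(\widehat\bX,\bY)$, and let $\phi(v)=\max(-3,\min(v,3))$. Apply \eqref{eq:ibp2} to the pair $(\bX,\bY)$, with $\bu=\ba$, $\bv=\bY$ and the bounded function $\phi(N)$. Since $\sum_i|a_i|\le\sqrt n$,
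\begin{equation}\label{eq:key}
\E\big[\phi(N)\,\ba^\top\bQ\bY\big]=\beta\,\E\Big[\phi(N)\Big(\rho\,(N-\widehat N)+\ba^\top\bY-(\ba^\top\bY')R(\bY,\bY')\Big)\Big]+O(1).
\end{equation}
By gauge symmetry, the coordinates of $\bY$ are uncorrelated, and so are those of $\bQ\bY$. Using also the symmetry under permutations,
\[
\E(\ba^\top\bY)^2=1,\qquad \E(\ba^\top\bQ\bY)^2=n^{-1}\E\|\bQ\bY\|^2\le C.
\]
Thus every term of \eqref{eq:key} other than the one containing $\rho$ is $O(1)$, and so $\E[\phi(N)(N-\widehat N)]\le C/\rho$. The function $\phi$ is nondecreasing and $1$-Lipschitz, and $\bX,\widehat\bX$ are exchangeable. Therefore
\[
\E\big(\phi(N)-\phi(\widehat N)\big)^2\le\E\big[(\phi(N)-\phi(\widehat N))(N-\widehat N)\big]=2\,\E[\phi(N)(N-\widehat N)]\le C/\rho.
\]
By Lemma \ref{lem:M}, $\phi(N)=N$ and $\phi(\widehat N)=\widehat N$ outside an event of probability at most $2/\rho^2$. Chebyshev's inequality completes the proof.
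\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:resample}]
(a) Write $R=R(\widetilde\bX,\bY)$, $R'=R(\widetilde\bX,\bY')$ and $S=\sum_{e\in\mathcal E}g_e\widetilde X_e$. Given $(\mathcal E,\widetilde\bQ,\widetilde\bX)$, the variables $(g_e)_{e\in\mathcal E}$ are independent copies of $g$. So $\E S^2=\E|\mathcal E|\le t^2n/2$. Applying \eqref{eq:ibp1} under this conditioning and summing over $e\in\mathcal E$,
\[
\E[R^2S]=\frac\beta{\sqrt n}\,\E\Big[R^2\sum_{e\in\mathcal E}\widetilde X_e(Y_e-Y'_e)\Big]+O(t^2).
\]
Bernstein's inequality and a union bound over $2^n$ vectors give
\[
\E\max_{\bz\in\{\pm1\}^n}\Big|\sum_{e\in\mathcal E}z_e-\frac{t^2}n\sum_ez_e\Big|\le C(tn+n)\le Ctn.
\]
Moreover $\sum_e\widetilde X_e(Y_e-Y'_e)=\frac12n^2(R^2-R'^2)$. Combining these facts,
\[
\tfrac12\beta t^2\sqrt n\ \E\big[R^2(R^2-R'^2)\big]\le Ct\sqrt n+Ct^2\le Ct\sqrt n.
\]
By the symmetry between $\bY$ and $\bY'$, the expectation on the left equals $\frac12\E(R^2-R'^2)^2$.

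(b) Let $\Gamma(\bx)=\frac\beta2\bx^\top(\widetilde\bQ-\bQ)\bx$, and let $\langle\cdot\rangle_{\bmu}$ be the average under $G_{\bmu}$. The law of $\widetilde\bX$ given the couplings has density $w=e^\Gamma/\langle e^\Gamma\rangle_{\bmu}$ with respect to $G_{\bmu}$. By \eqref{eq:g},
\[
\E\big[e^{\pm4\Gamma(\bx)}\mid\bQ\big]\le\exp\Big(\frac{t^2}n\sum_e\big(e^{\mp4\beta\bQ_ex_e+8\kappa\beta^2/n}-1\big)\Big).
\]
On $\{\|\bQ\|\le C_0\}$ we have $|\bQ_e|\le C_0$, $\sum_e\bQ_e^2\le C_0^2n$ and $|\sum_e\bQ_ex_e|\le C_0n$. A second order Taylor expansion then bounds the sum over $e$ by $Cn$, and the right side by $e^{Ct^2}$. By the inequalities of Jensen and Cauchy--Schwarz, on the same event,
\[
\E\big[\langle w^2\rangle_{\bmu}\mid\bQ\big]\le\E\big[\langle e^{2\Gamma}\rangle_{\bmu}\langle e^{-2\Gamma}\rangle_{\bmu}\mid\bQ\big]\le e^{Ct^2}.
\]
Finally,
\[
\P\big((\bX,\bY,\widetilde\bX)\in\mathcal A,\ \|\bQ\|\le C_0\big)=\E\big[w(\widehat\bX)\,\ind\{(\bX,\bY,\widehat\bX)\in\mathcal A,\ \|\bQ\|\le C_0\}\big],
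\]
and the claim follows from Cauchy--Schwarz.
\end{proof}

\subsection{Technical Lemmas for Proposition \ref{prop:null}}\label{sec:lem_null}
We determine the energy of the difference of two replicas as a function of their overlap. The method is Guerra's interpolation \cite{Gue} in Talagrand's two-replica form \cite{Tal}. Energies of barycentres of replicas are studied in \cite{CPS}. For $q\in[0,1]$ put
\[
\Lambda(q):=\int_q^1(s-q)\,\zeta([0,s])\,ds=\tfrac12\big[(1-q)^2-D(q)\big].
\]
For a pair $(\bx,\by)$ of configurations, let $\bw_1=(\bx+\by)/\sqrt2$ and $\bw_2=(\bx-\by)/\sqrt2$. Then $H(\bx)+H(\by)=H(\bw_1)+H(\bw_2)$.

\begin{lemma}\label{lem:guerra}
Let $q\ge0$ be a possible value of the overlap, let $|\lambda|\le\beta/2$, and put
\[
Z_{\lambda,q}=\sum_{R(\bx,\by)=q}\exp\big(\beta H(\bx)+\beta H(\by)+\lambda H(\bw_2)\big).
\]
Then $n^{-1}\E\log Z_{\lambda,q}\le2p(\beta)+\lambda\beta\Lambda(q)+3\lambda^2+Cn^{-1/2}$.
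\end{lemma}

\begin{proof}
By Lemma \ref{lem:conc} we may take $g$ Gaussian. Add independent $N(0,2/n)$ diagonal entries to $\bQ$. By Jensen's inequality this can only increase $\E\log Z_{\lambda,q}$, and now $\E H(\bw)H(\bw')=(\bw^\top\bw')^2/(2n)$. Put $\beta_1=\beta$ and $\beta_2=\beta+\lambda$. The exponent in $Z_{\lambda,q}$ is then $\beta_1H(\bw_1)+\beta_2H(\bw_2)$.

Take a step function $m$ as above, with $q$ among the points $s_j$. Set $m'_j=m_j/2$ if $s_j\le q$ and $m'_j=m_j$ otherwise. Let $(v_\alpha)_{\alpha\in\mathbb N^r}$ be the Ruelle probability cascade with parameters $m'_1<\dots<m'_r$. We use its basic property \cite[Theorem 2.9]{Pbook}. Attach an independent copy of $\xi_j$ to each vertex of depth $j$ in the tree, and let $F_r(\alpha)$ be $F_r$ evaluated along the path to $\alpha$. Then $\E\log\sum_\alpha v_\alpha e^{F_r(\alpha)}$ equals $F_0$, computed from \eqref{eq:rec} with the parameters $m'_j$. Define
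\[
\pi_1(s)=s+\min(s,q),\qquad\pi_2(s)=(s-q)_+,\qquad\vartheta(s)=\frac{\beta^4}2\sum_{c=1}^2\frac{\pi_c(s)^2}{\beta_c^2}.
\]
Let $\alpha\wedge\alpha'$ be the length of the common initial segment of $\alpha$ and $\alpha'$. Take independent centred Gaussian processes $z_{c,i}(\alpha)$, for $c=1,2$ and $i\le n$, and $\psi(\alpha)$. Their covariances are $\beta^2\pi_c(s_{\alpha\wedge\alpha'})$ and $n\vartheta(s_{\alpha\wedge\alpha'})$ respectively. For $\tau\in[0,1]$ let
\[
\varphi(\tau)=\frac1n\E\log\sum_\alpha v_\alpha\sum_{R(\bx,\by)=q}\exp\Big(\sqrt\tau\Big(\sum_c\beta_cH(\bw_c)+\psi(\alpha)\Big)+\sqrt{1-\tau}\sum_{c,i}w_{c,i}z_{c,i}(\alpha)\Big).
\]
Consider two indices $(\bx,\by,\alpha)$ and $(\bx',\by',\alpha')$, and put $r_{cd}=\bw_c^\top\bw'_d/n$. The covariance of the process multiplied by $\sqrt\tau$ exceeds that of the process multiplied by $\sqrt{1-\tau}$ by $n\Delta$, where
\[
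\Delta=\frac12\sum_c\Big(\beta_cr_{cc}-\frac{\beta^2\pi_c(s_{\alpha\wedge\alpha'})}{\beta_c}\Big)^2+\frac{\beta_1\beta_2}2(r_{12}^2+r_{21}^2)\ge0.
\]
For equal indices we have $r_{cc}=\pi_c(1)$ and $r_{12}=r_{21}=0$. In that case $\Delta=\frac12(1-q)^2(\beta_2-\beta^2/\beta_2)^2\le\frac92\lambda^2$. By Gaussian integration by parts, $2\varphi'(\tau)$ is this diagonal value minus an average of $\Delta$ over two indices. Hence $\varphi(1)\le\varphi(0)+3\lambda^2$.

At $\tau=0$ we drop the constraint on the overlap. The spins $x_i$ and $y_i$ then feel the fields $(z_{1,i}+z_{2,i})/\sqrt2$ and $(z_{1,i}-z_{2,i})/\sqrt2$. Each has increments of variance $\beta^2(s_j-s_{j-1})$. The increments of the two fields are identical when $s_j\le q$ and independent when $s_j>q$. At the independent levels the recursion \eqref{eq:rec} is additive. At the identical levels we use $\frac2{m_j}\log\E e^{(m_j/2)(2F_j)}=2F_{j-1}$. Thus $\varphi(0)\le2\Phi(m)$.

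At $\tau=1$, the cascade property gives
\[
\varphi(1)=\frac1n\E\log Z_{\lambda,q}+\frac12\sum_jm'_j\big(\vartheta(s_j)-\vartheta(s_{j-1})\big).
\]
We have $\vartheta'(s)=4\beta^2s$ for $s<q$, and $\vartheta'(s)=2\beta^2s-(\beta^2-\beta^4/\beta_2^2)(s-q)$ for $s>q$. So the last term equals
\[
\beta^2\int_0^1s\,m(s)\,ds-\frac12\Big(\beta^2-\frac{\beta^4}{\beta_2^2}\Big)\int_q^1(s-q)\,m(s)\,ds.
\]
By concavity in $\beta_2$, $\frac12(\beta^2-\beta^4/\beta_2^2)\le\lambda\beta$. Altogether,
\[
\frac1n\E\log Z_{\lambda,q}\le2\mathcal P(m)+\lambda\beta\int_q^1(s-q)\,m(s)\,ds+3\lambda^2.
\]
Let $m$ converge in $L^1$ to the distribution function of $\zeta$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $R=R(\bY^1,\bY^2)$ and $\bu=\bY^1-\bY^2$. As $n\to\infty$,
\[
\E\Big|\frac{\bY^\top\bQ\bY}n-\beta(1-\bar q^{\,2})\Big|\to0,\qquad
\E\,\ind\{R\ge0\}\Big|\frac{\bu^\top\bQ\bu}n-2\beta\big[(1-R)^2-D(R)\big]\Big|\to0.
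\]
\end{lemma}

\begin{proof}
The first limit is well known \cite{PGG}. To see it, put $\Upsilon=H(\bY)/n-p'(\beta)$. For small $\lambda$ of either sign, Jensen's inequality and Lemma \ref{lem:conc} give
\[
\E(\lambda\Upsilon)_+\le\frac1n\E\log\big\langle1+e^{n\lambda\Upsilon}\big\rangle\le\big(p(\beta+\lambda)-p(\beta)-\lambda p'(\beta)\big)_++o(1).
\]
Divide by $|\lambda|$, let $n\to\infty$ and then $\lambda\to0$, and use (P2).

For the second limit put $\Upsilon=\ind\{R\ge0\}\big(H(\bu/\sqrt2)/n-\beta\Lambda(R)\big)$. In the same way, Lemmas \ref{lem:guerra} and \ref{lem:conc} and (P1) give
\[
\E(\lambda\Upsilon)_+\le\frac1n\E\log\Big(Z^2+\sum_{q\ge0}e^{-n\lambda\beta\Lambda(q)}Z_{\lambda,q}\Big)-\frac2n\E\log Z\le3\lambda^2+o(1).
\]
Hence $\E|\Upsilon|\to0$. This is the claim, because $\bu^\top\bQ\bu=4H(\bu/\sqrt2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
We treat both parts together. In part (a) put
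\[
\ell=1,\qquad U_l=R_{1,l+1}^2,\qquad\Theta=\bar q^{\,2}.
\]
In part (b) put
\[
\ell=2,\qquad U_l=(R_{1,l+2}-R_{2,l+2})^2,\qquad\Theta=D(R_{12}).
\]
Let $k\ge1$, and let $f$ be a continuous function of the overlaps among the first $k+\ell$ replicas. In part (b) assume that $f=0$ when $R_{12}\le0$. Apply \eqref{eq:ibp2} with $\bu=\bv=\bY^1$ in part (a), and with $\bu=\bv=\bY^1-\bY^2$ in part (b). After division by $\beta n$, its right side converges to
\[
\E f\Big[1+\sum_{l\le k}U_l-(k+1)U_{k+1}\Big]\qquad\text{or}\qquad\E f\Big[2(1-R_{12})^2+\sum_{l\le k}U_l-(k+2)U_{k+1}\Big]
\]
respectively. By Lemma \ref{lem:energy}, its left side converges to $\E f[1-\Theta]$ or $\E f[2(1-R_{12})^2-2\Theta]$. In both cases,
\begin{equation}\label{eq:gg}
(k+\ell)\,\E fU_{k+1}=\E f\Big[\ell\,\Theta+\sum_{l\le k}U_l\Big].
\end{equation}
For $\ell=1$ this is the Ghirlanda--Guerra identity for the squared overlap. Both sides are integrals of $f$ against finite measures. So \eqref{eq:gg} extends to bounded measurable $f$, which in part (b) must still vanish when $R_{12}\le0$.

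We finish with a variant of the argument of \cite[Theorem 2.15]{Pbook}. In part (a) let $\mathcal B$ be the whole space. In part (b) let $\mathcal B=\{|R_{12}-\bar q|\le\ve\}$ and $I=[0,\ve^2]$. In both cases there is $c_0>0$ such that, on $\mathcal B\cap\{U_1\in I\}$, the difference $\Theta-U_1$ has a fixed sign and absolute value at least $c_0$. Let
\[
f_k=\ind_{\mathcal B}\prod_{l\le k}\ind\{U_l\in I\},\qquad P_k=\E f_k.
\]
By exchangeability, \eqref{eq:gg} with $f=f_k$ can be written as
\[
\frac\ell{k+\ell}\,\E f_k(\Theta-U_1)=\E f_k(U_{k+1}-U_1)=\E(f_k-f_{k+1})(U_{k+1}-U_1).
\]
The second equality holds because $f_{k+1}$ is symmetric in $U_1$ and $U_{k+1}$. Since $0\le U_l\le4$, we get $c_0P_k/(k+2)\le4(P_k-P_{k+1})$. The right side is summable in $k$, and $P_k$ is nonincreasing. Hence $P_k\to0$, which is the claim.
\end{proof}

\subsection{Proofs of Results in Sections \ref{sec:high} and \ref{sec:worst}}

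\subsubsection{Proof of Theorem \ref{thm:high}}
Let $\P^\circ_{\bmu}$ be the law of $(\bQ,\bX)$ with density $L_{\bmu}(\bX)$ with respect to $\P_\bzero$. Under $\P^\circ_{\bmu}$, the spins are independent with means $\tanh\mu_i$, and the law of $\bQ$ given $\bX$ does not depend on $\bmu$. So the family $(\P^\circ_{\bmu})$ has the same minimax risks as the model with $\beta=0$. The total variation distance between $\P_{\bmu}$ and $\P^\circ_{\bmu}$ is $\frac12\E|\langle L_{\bmu}\rangle-1|$. It suffices to show that this tends to $0$ uniformly over $\rho(\bmu)^2\le r_n$.

For $w>0$ let $\Omega=\{Z\ge e^{-w}\E Z\}$. This event is invariant under gauge transformations and permutations. With $b_i=\tanh\mu_i$ and $R=R(\bY,\bY')$, gauge symmetry gives
\[
\E\ind_\Omega\big(\langle L_{\bmu}\rangle-1\big)^2=\E\ind_\Omega\Big(\prod_i(1+b_i^2Y_iY'_i)-1\Big).
\]
Given $\Omega$ and $R$, the vector $(Y_iY_i')_i$ is a uniformly random arrangement of a fixed list of signs. Its coordinates are negatively associated \cite{JP}, so the conditional mean of the product is at most $\prod_i(1+b_i^2R)\le e^{r_n|R|}$. Since $\E\langle L_{\bmu}\rangle=1$,
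\begin{equation}\label{eq:high}
\tfrac12\E|\langle L_{\bmu}\rangle-1|=\E\big(1-\langle L_{\bmu}\rangle\big)_+\le\P(\Omega^c)+\Big(\E\ind_\Omega\big(e^{r_n|R|}-1\big)\Big)^{1/2}.
\end{equation}

Next, $\log\E e^{\lambda g}=\lambda^2/2+O(\lambda^4)$ for bounded $\lambda$. The number of pairs $e$ with $x_e=y_e$ is $\frac12\binom n2+\frac14(n^2R(\bx,\by)^2-n)$. Therefore
\[
\E e^{\beta H(\bx)+\beta H(\by)}\le C\big(\E e^{\beta H(\bx)}\big)^2e^{\beta^2nR(\bx,\by)^2/2}.
\]
Let $\bar U$ be the mean of $n$ independent uniform signs. For any $f\ge0$ we obtain
\begin{equation}\label{eq:second}
\E\big[Z^2\langle f(R)\rangle\big]\le C(\E Z)^2\,\E\big[f(\bar U)e^{\beta^2n\bar U^2/2}\big],\qquad\E\ind_\Omega f(R)\le Ce^{2w}\,\E\big[f(\bar U)e^{\beta^2n\bar U^2/2}\big].
\end{equation}

Suppose that $\beta<1$. Then $\log(Z/\E Z)$ is tight \cite{ALR}, so $\limsup_n\P(\Omega^c)\to0$ as $w\to\infty$. For $c<1$ we have $\E e^{cn\bar U^2/2}\le(1-c)^{-1/2}$. Since $r_n\ll\sqrt n$, uniform integrability and \eqref{eq:second} show that the last term of \eqref{eq:high} tends to $0$ for each fixed $w$. This settles the case $\beta<1$.

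Suppose that $\beta=1$. Chernoff's bound gives $\P(\bar U=u)\le\exp(-nu^2/2-nu^4/12)$. So $\E Z^2\le Cn(\E Z)^2$, and $\P(Z\ge\frac12\E Z)\ge c/n$ by the Paley--Zygmund inequality. By Lemma \ref{lem:conc}, $\P(\Omega^c)\to0$ for $w=C_1\sqrt{n\log n}$ with $C_1$ large. Let $u_n=C_2(n^{-1}\log n)^{1/8}$ with $C_2^4>24C_1$. Splitting according to whether $|R|\le u_n$, and using \eqref{eq:second},
\[
\E\ind_\Omega\big(e^{r_n|R|}-1\big)\le e^{r_nu_n}-1+Cn\exp\big(2w+r_n-nu_n^4/12\big)\to0.\qquad\qed
\]

\subsubsection{Proof of Corollary \ref{cor:jump}}
The case $\beta>1$ is Theorem \ref{thm:main}. For $\beta\le1$, we have $\rho^2\le s$ on $\Xi(\C_s,A)$, so Theorem \ref{thm:high} reduces the claim to $\beta=0$. Let $\pi$ be the law of $A\ind_S$ for $S$ uniform in $\C_s$, and let $S'$ be an independent copy of $S$. By negative association,
\[
\E L_\pi(\bU)^2=\E(1+\tanh^2A)^{|S\cap S'|}\le\exp\big(s^2\tanh^2(A)/n\big)\to1.
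\]
Hence $\E|L_\pi(\bU)-1|\to0$, and all tests are asymptotically powerless. \qed

\subsubsection{Proof of Proposition \ref{prop:worst}}
Given $\bQ$, use the prior proportional to $\langle L_{\bmu}\rangle\,\pi(d\bmu)$. The resulting mixture of the measures $G_{\bmu}$ has density $L_\pi/\langle L_\pi\rangle$ with respect to $G_\bzero$. By \eqref{eq:tv}, the expression in braces is at least $1-\langle|L_\pi(\bY)-1|\rangle$ for every test. Take expectations and recall that $\bY$ is uniform. \qed

\subsection{General Technical Lemmas}\label{sec:general}
Both lemmas are standard; see for instance \cite{CH}. We include the short proofs.

\begin{lemma}\label{lem:ibp}
Given $\bQ$, let $\bz^1,\hat\bz^1,\dots,\bz^k,\hat\bz^k$ be independent, with $\bz^l,\hat\bz^l\sim G_{\bmu^l}$ for arbitrary deterministic fields $\bmu^l$. Let $f$ be a function of $(\bz^1,\dots,\bz^k)$ with $|f|\le1$. For every pair $e$,
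\begin{equation}\label{eq:ibp1}
\E[g_ef]=\frac\beta{\sqrt n}\,\E\Big[f\sum_l(z^l_e-\hat z^l_e)\Big]+O(n^{-1}),
\end{equation}
and the same holds conditionally on the other couplings. If $\bu,\bv$ are vector-valued functions of $(\bz^1,\dots,\bz^k)$ with $|u_i|\le c_i$ and $|v_i|\le2$ for constants $c_i$, then
\begin{equation}\label{eq:ibp2}
\E[f\,\bu^\top\bQ\bv]=\frac\beta n\,\E\Big[f\sum_l\Big((\bu^\top\bz^l)(\bv^\top\bz^l)-(\bu^\top\hat\bz^l)(\bv^\top\hat\bz^l)\Big)\Big]+O\Big(\frac1{\sqrt n}\sum_ic_i\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F(g_e)$ be the Gibbs average of $f$, with the other couplings fixed. Then $F'$ is the Gibbs average of $\beta n^{-1/2}f\sum_l(z_e^l-\hat z_e^l)$, and $|F''|\le C/n$. A Taylor expansion at $0$ gives $|\E gF(g)-\E F'(g)|\le\frac32\E|g|^3\,\|F''\|_\infty$, which is \eqref{eq:ibp1}. For \eqref{eq:ibp2}, apply this to $f\cdot(u_iv_j+u_jv_i)$ and sum over $i<j$. Here
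\[
\sum_{i<j}(u_iv_j+u_jv_i)z_iz_j=(\bu^\top\bz)(\bv^\top\bz)-\bu^\top\bv,
\]
and the last term cancels between $\bz^l$ and $\hat\bz^l$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $F=\log\sum_{\sigma\in\Sigma}\exp\big(c_0(\sigma)+n^{-1/2}\sum_eg_ec_e(\sigma)\big)$, where $\Sigma$ is finite and the coefficients are deterministic, with $|c_e(\sigma)|\le C$. Then $\P(|F-\E F|\ge y)\le2e^{-cy^2/n}$. Replacing $g$ by a standard Gaussian changes $\E F$ by $O(\sqrt n)$. For at most $n+2$ such functions,
\[
\E\log\sum_je^{F_j}\le\max_j\E F_j+C\sqrt{n\log n}.
\]
\end{lemma}

\begin{proof}
The function $F$ is $Cn^{-1/2}$-Lipschitz in each $g_e$. Reveal the couplings one at a time. By symmetrization, each martingale difference has conditional moment generating function at most $\E\cosh(C\lambda(g-g')/\sqrt n)\le e^{C\lambda^2/n}$, where $g'$ is an independent copy of $g$. This gives the tail bound, and a union bound gives the last claim. Finally, $|\partial^3F/\partial g_e^3|\le Cn^{-3/2}$. Since the first two moments agree, replacing one $g_e$ by a Gaussian changes $\E F$ by $O(n^{-3/2})$, and there are fewer than $n^2$ pairs.
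\end{proof}

\end{document}
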